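\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathptmx}

\theoremstyle{plain}
\newtheorem{Thm}{\sc Theorem}[section]
\newtheorem{Cor}[Thm]{\sc Corollary}
\newtheorem{Prop}[Thm]{\sc Proposition}
\newtheorem{Lemma}[Thm]{\sc Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{A direct construction of moduli spaces of principal bundles on singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
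\maketitle

\begin{abstract}
A.~Langer proved that in characteristic zero the semistable singular principal bundles on a flat projective family of varieties have a projective relative moduli space. We give a short proof of this theorem. It uses one GIT quotient of Gieseker's type and no stability parameter.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $0$. D.~Gieseker \cite{Gi} constructed moduli spaces of sheaves on a surface by recording each sheaf through one tensor, the determinant form on its twisted global sections. We show that the same plan works for principal bundles on arbitrary projective varieties, if the determinant is replaced by all invariants of the structure group.

Fix a reductive group $G$ and a faithful representation $\rho\colon G\to\SL(V)$ of dimension $r$. Consider a rank $r$ torsion free sheaf $\A$ on a projective variety $X$, together with an $\cO_X$-algebra homomorphism $\tau\colon\Sym^*(\A\otimes V)^G\to\cO_X$. Equivalently, $\tau$ is a section $\sigma$ of $\mathbb{H}{\rm om}(\A,V^\vee\otimes\cO_X)/\!/G$. Write $U_\A$ for the locally free locus of $\A$. The pair $(\A,\tau)$ is a \emph{singular principal $G$-bundle} if $\sigma$ takes values in $\mathbb{I}{\rm som}(\A,V^\vee\otimes\cO_X)/G$ on a non-empty open subset of $U_\A$. It is \emph{honest} if $\deg\A=0$ and this holds on all of $U_\A$. Semistability is recalled in Section \ref{ss:semistability}.

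For a family of varieties $X\to S$, the \emph{moduli functor} sends an $S$-scheme $T$ to the set of isomorphism classes of pairs $(\A,\tau)$ on $X_T$, with $\A$ coherent and $T$-flat, whose geometric fibres are semistable singular principal $G$-bundles with a given Hilbert polynomial $P$.

\begin{Thm}[Langer {\cite[Theorem 1.1]{La}}]\label{main}
Let $S$ be of finite type over $k$, let $f\colon X\to S$ be flat and projective with integral geometric fibres, and let $\cO_X(1)$ be $f$-ample.
\begin{enumerate}
\item For every $P$, the moduli functor is universally corepresented by a projective $S$-scheme $M^\rho_{X/S,P}$.
\item Suppose that $P$ is the Hilbert polynomial of sheaves of degree $0$, that the fibres of $f$ are Gorenstein, and that $G$ preserves a non-degenerate quadratic form on $V$. Then all the singular principal $G$-bundles parametrized by $M^\rho_{X/S,P}$ are honest.
\end{enumerate}
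\end{Thm}

A.~Schmitt had treated smooth varieties \cite{Sch1,Sch2} and nodal curves \cite{Sch3}. The proof in \cite{La} starts from the moduli spaces of $\delta$-semistable swamps (sheaves with a tensor field) and of $\delta$-semistable pseudo $G$-bundles \cite{GS,Sch1,Bh}. It then extends the tensor product theorem, with an error term, to non-normal varieties. Following \cite{GLSS}, it deduces that swamps are bounded uniformly in $\delta$, and finally takes $\delta$ large. The later paper \cite{MS} on reducible nodal curves also takes $\delta$ large. For smooth $X$, the theory of $\Theta$-stratifications gives another construction of a proper moduli space \cite{GHZ}.

\medskip

We need neither the auxiliary moduli spaces, nor $\delta$, nor the tensor product theorem. The homomorphism $\tau$ gives multilinear forms on $H=H^0(\A(n))$, and we take the quotient of the space of such forms by $\GL(H)$. The new step is Proposition \ref{reduction}: a convexity estimate shows that a GIT semistable limit of these forms again comes from a singular principal bundle. Apart from foundational material, we quote only the textbook results listed in Section \ref{ss:quoted}.

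Several ingredients are taken from earlier work, although we prove them here. The parameter space is essentially that of \cite{Sch1}. Lemma \ref{G-filtrations} comes from \cite{Sch2}, where it rests on an argument of Kraft and Kuttler; our proof imitates Mumford's proof of the numerical criterion. Lemma \ref{elementary} is a standard device in the theory of swamps (cf.\ \cite{GS}). Section \ref{s:HN} uses the method of Le Potier and Simpson (see \cite{Si} and \cite[Section 3.3]{HL}). The idea of using Harder--Narasimhan slopes as weights is from the proof of \cite[Theorem 4.2.1]{GLSS} (see also \cite{MS}). Section \ref{s:honest} follows \cite{Sch3} and \cite{La}, with a count of lengths in place of Serre duality and Riemann--Roch.

\medskip

Section 2 fixes the definitions. In Section 3 we characterize numerically the filtrations that come from $G$, and in Section 4 we approximate the Harder--Narasimhan filtration by one of them. The second part of the theorem is proved in Section 5 and the first in Section 6.

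\medskip
\emph{Notation.}
Schemes are locally noetherian. Polynomials are ordered by their values at large integers, and $[x]_+=\max(x,0)$.

\section{Preliminaries}

\subsection{Conventions and quoted results}\label{ss:quoted}

Passing to a power, we assume that $\cO_X(1)$ is $f$-very ample. We may also assume that $S$ is connected, so all fibres have the same Hilbert polynomial $P_0$, dimension $d$ and degree $e$. If $d=0$ then $X=S$, families are $G$-torsors, and the moduli space is $S$. So let $d\ge1$. The functor is empty unless $P(m)=er\,m^d/d!+\cdots$, which we assume.

All constants, including those implied by $O(\cdot)$ and by ``$n\gg0$'', depend only on $\rho$, $P$, $P_0$ and previously chosen constants. They do not change when $k$ is replaced by an algebraically closed extension, and the schemes we construct commute with such extensions. Thus it suffices to argue with $k$-points.

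We use the following facts about sheaves on $\PP^d$. The \emph{splitting degrees} of a torsion free sheaf $E$ are the integers $b_1\ge b_2\ge\cdots$ such that $E|_L\simeq\bigoplus\cO_L(b_j)$ for a general line $L$.
\begin{itemize}
\item[(A)] (Grauert--M\"ulich, \cite[Theorem 3.1.2]{HL}.) If $E$ is slope semistable then $b_j-b_{j+1}\le1$ for all $j$.
\item[(B)] (Maruyama, \cite[Theorem 3.3.7]{HL}.) Torsion free sheaves with a fixed Hilbert polynomial and with $\mu_{\max}$ bounded above form a bounded family.
\item[(C)] (Grothendieck, \cite[Lemma 1.7.9]{HL}.) In a bounded family of torsion free sheaves, the saturated subsheaves with slope bounded below form a bounded family.
\item[(D)] (Simpson, \cite[Proposition 4.4.2]{HL}.) Let $F$ be a member of a flat family over a smooth connected curve whose other members are torsion free. Then $F/{\rm torsion}$ embeds into a torsion free sheaf with the same Hilbert polynomial as $F$.
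\end{itemize}
A bounded family has finitely many Hilbert polynomials, and for $n\gg0$ the $n$-th twists of its members are globally generated without higher cohomology.

From \cite[Chapters 1 and 2]{MFK} we use the basic properties of quotients by reductive groups and the following two results.
\begin{itemize}
\item[(E)] (Hilbert--Mumford.) All homogeneous invariants of positive degree vanish at a vector $z$ of a representation if and only if $\lim_{t\to0}\lambda(t)z=0$ for some one-parameter subgroup $\lambda$.
\item[(F)] (Iwahori.) For an algebraically closed field $k'\supset k$, every element of $G(k'((t)))$ has the form $g_1\lambda(t)g_2$, where $g_1,g_2\in G(k'[[t]])$ and $\lambda$ is a one-parameter subgroup of $G_{k'}$.
\end{itemize}

Until the end of Section \ref{s:honest}, $X$ denotes a single fibre of $f$ and $K$ its function field. For a coherent sheaf $\A$ on $X$, we write $\A_K$ for the generic fibre and $P(\A)$ for the Hilbert polynomial. The degree $\deg\A$ is the coefficient of $m^{d-1}/(d-1)!$ in $P(\A)-\rk\A\cdot P_0$. Choose a finite linear projection $\pi\colon X\to\PP^d$. It has degree $e$, and $\pi_*$ preserves Hilbert polynomials, cohomology and torsion freeness. We normalize slopes by
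$$\mu(\A):=\mu(\pi_*\A)=\frac{\deg\A}{e\rk\A}+\mu(\pi_*\cO_X).$$

\subsection{Multilinear forms}

Let $F$ be a coherent sheaf of rank $r$ and let $\tau\colon\Sym^*(F\otimes V)^G\to\cO_X$ be an algebra homomorphism. Taking invariants is exact and commutes with base change. In particular, the natural map
$$F^{\otimes a}\otimes(V^{\otimes a})^G\to\Sym^a(F\otimes V)^G$$
is onto. So $\tau$ is determined by the resulting forms
$$\tau_\phi\colon F^{\otimes a}\to\cO_X,\qquad a\ge1,\quad\phi\in(V^{\otimes a})^G.$$
At a geometric point $x$ of $X$, the section $\sigma$ lifts to a linear map $u_x\colon F\otimes k(x)\to V^\vee\otimes k(x)$, and
\begin{equation}\label{eq:lift}
\tau_\phi(x)=\phi\circ u_x^{\otimes a}.
\end{equation}
We write $u\colon F_{\Kb}\to V^\vee_{\Kb}$ for a lift at the geometric generic point. For torsion free $F$, the pair $(F,\tau)$ is a singular principal bundle exactly when $u$ is invertible.

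The \emph{radical} of $\tau$ is the subspace of those $x\in F_K$ for which $\tau_\phi(x,-,\dots,-)=0$ for all $\phi$. The position of $x$ is irrelevant, since $(V^{\otimes a})^G$ is stable under permutations. The formation of the radical commutes with field extensions, and over $\Kb$ it contains $\ker u$ by (\ref{eq:lift}). On the other hand, the determinant is one of the $\phi$. Hence
\begin{equation}\label{eq:radical}
u\text{ is invertible}\iff\text{the radical of $\tau$ is zero}.
\end{equation}

\subsection{Weighted filtrations and semistability}\label{ss:semistability}

A \emph{weighted filtration} $w$ of a finite dimensional vector space $W$ is a flag $0=W_0\subset\dots\subset W_p=W$ with rational weights $w_1\ge\dots\ge w_p$. We identify it with the function on $W\setminus\{0\}$ equal to $w_i$ on $W_i\setminus W_{i-1}$. Its \emph{mean} is
$$\ov w=\frac1{\dim W}\sum_iw_i\dim(W_i/W_{i-1}).$$
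If the forms $\tau_\phi$ are defined on $W$, we set
$$\nu(w)=\sup\Bigl\{\frac{w(x_1)+\dots+w(x_a)}a\ :\ \tau_\phi(x_1,\dots,x_a)\ne0\Bigr\},$$
where $a$, $\phi$ and the $x_j$ all vary. By multilinearity it suffices to take the $x_j$ from a basis $(\epsilon_i)$ adapted to the flag.

Suppose that the forms come from an algebra homomorphism $\tau\colon\Sym^*(W\otimes V)^G\to K$. The basis makes this algebra multigraded. For an element $\theta$ of multidegree $(m_i)\ne0$ put $\ell_\theta(w)=\sum m_iw(\epsilon_i)/\sum m_i$. Then
\begin{equation}\label{eq:nu}
\nu(w)=\max\{\ell_\theta(w):\tau(\theta)\ne0\}.
\end{equation}
Since $\ell_{\theta\theta'}(w)$ lies between $\ell_\theta(w)$ and $\ell_{\theta'}(w)$, we may let $\theta$ run only over a finite set of multihomogeneous generators.

Now let $(\A,\tau)$ be a singular principal $G$-bundle. Subspaces of $\A_K$ correspond to saturated subsheaves of $\A$. For a weighted filtration $w$ of $\A_K$ with corresponding subsheaves $\A_i$, put
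$$M(w)=\sum_{i<p}(w_i-w_{i+1})\bigl(P(\A)\rk\A_i-rP(\A_i)\bigr).$$
Summation by parts gives
\begin{equation}\label{eq:M}
M(w)=r\Bigl(\ov w\,P(\A)-\sum_iw_iP(\A_i/\A_{i-1})\Bigr).
\end{equation}

A one-parameter subgroup $\lambda$ of $G$ defines a weighted filtration of $V^\vee$, in which a vector with $\lambda(t)x=t^{-m}x$ has weight $m$. Let $Q_\lambda\subset G$ be its stabilizer. The lifts of $\sigma$ form a principal $G$-bundle $\cP$ over an open subset of $X$, and a \emph{reduction to $\lambda$} is a rational section of $\cP/Q_\lambda$. As $\cP_K/Q_\lambda$ is a subscheme of a flag variety of $\A_K$, a reduction gives a weighted filtration of $\A_K$. We call these filtrations and their positive rational multiples \emph{$G$-filtrations}. The bundle $(\A,\tau)$ is \emph{semistable} if $M(w)\ge0$ for all $G$-filtrations $w$. This is the definition in \cite[Section 2.4]{La}.

Whether a $K$-point lies in a subscheme can be tested over $\Kb$, and every one-parameter subgroup of $G_{\Kb}$ is conjugate to one defined over $k$. So $w$ comes from a reduction if and only if $u$ carries it to the filtration of a one-parameter subgroup of $G_{\Kb}$.

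\section{Reductions to one-parameter subgroups revisited}

In this section $(\A,\tau)$ is a singular principal $G$-bundle and $w$ is a weighted filtration of $\A_K$.

\begin{Lemma}\label{G-filtrations}
We have $\nu(w)\ge\ov w$. Moreover, $w$ is a $G$-filtration if and only if $\nu(w)=\ov w=0$.
\end{Lemma}

\begin{proof}
Extend scalars to $\Kb$, which changes neither number, and use $u$ to identify $\A_{\Kb}$ with $W=V^\vee_{\Kb}$. Then $\tau_\phi=\phi$. The determinant does not vanish on an adapted basis $(\epsilon_i)$, so $\nu(w)\ge\ov w$.

Suppose that $w$ is defined by a one-parameter subgroup of $G\subset\SL(W)$. Then $\ov w=0$, and an invariant form vanishes on a tuple of eigenvectors unless their weights add up to $0$. So $\nu(w)=0$.

Conversely, let $\nu(w)=\ov w=0$. We may assume that $w$ is integral. Define a one-parameter subgroup of $\SL(W)$ by $\lambda(t)\epsilon_i=t^{-w(\epsilon_i)}\epsilon_i$. The coordinate ring of the affine variety $G\backslash\SL(W)$ is generated by the functions $g\mapsto\phi(g\epsilon_{i_1},\dots,g\epsilon_{i_a})$. Their values at $\lambda(t)$ lie in $\Kb[t]$, because $\nu(w)\le0$. So the image of $\lambda(t)$ is a $\Kb[[t]]$-point of $G\backslash\SL(W)$. By smoothness of the quotient map it lifts to some $h\in\SL(W)(\Kb[[t]])$. Applying (F) to $\lambda(t)h^{-1}\in G(\Kb((t)))$ gives
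$$\lambda(t)=g_1\lambda'(t)g_2h,$$
where $\lambda'$ is a one-parameter subgroup of $G_{\Kb}$. For the lattice $\Lambda=W[[t]]$ and every integer $m$ it follows that
$$\Lambda\cap t^m\lambda(t)\Lambda=g_1\bigl(\Lambda\cap t^m\lambda'(t)\Lambda\bigr).$$
The image of the left side in $\Lambda/t\Lambda=W$ is the span of the $\epsilon_i$ of weight at least $m$, and similarly for $\lambda'$. Hence $w$ is the filtration of $g_1(0)\lambda'g_1(0)^{-1}$.
\end{proof}

For a constant $\kappa$, chosen in the next lemma, we call a weighted filtration $\gamma$ \emph{elementary} if its weights are integers in $[-\kappa,\kappa]$, its mean is $0$, and $\nu(\gamma)$ is an integer. By Lemma \ref{G-filtrations}, an elementary $\gamma$ either is a $G$-filtration or satisfies $\nu(\gamma)\ge1$.

\begin{Lemma}\label{elementary}
One can choose $\kappa$, depending only on $\rho$, so that for every $w$ there are elementary filtrations $\gamma^j$ on the flag of $w$ and rational numbers $\alpha_j>0$ with
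$$w=\ov w+\sum_j\alpha_j\gamma^j,\qquad\nu(w)=\ov w+\sum_j\alpha_j\nu(\gamma^j).$$
\end{Lemma}

\begin{proof}
Fix finitely many multihomogeneous generators $\theta$ of $\Sym^*(k^r\otimes V)^G$. The hyperplanes $\ell_\theta=\ell_{\theta'}$ cut the cone
$$\{\gamma\in\QQ^r:\gamma_1\ge\dots\ge\gamma_r,\ \textstyle\sum\gamma_i=0\}$$
into finitely many rational polyhedral cones. For each of them choose finitely many integral generators on which all $\ell_\theta$ are integral, and let $\kappa$ bound their entries.

In an adapted basis, $w-\ov w$ is a point of one of these cones, and by (\ref{eq:nu}) the function $\nu$ is linear on that cone. Write $w-\ov w$ as a positive combination of some of its generators. They are non-increasing vectors, so each is constant on every block of indices on which $w$ is constant. Thus they are weights on the flag of $w$.
\end{proof}

\section{Harder--Narasimhan filtrations on singular varieties}\label{s:HN}

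The splitting degrees $b_j$ of a torsion free sheaf $\A$ on $X$ are by definition those of $E=\pi_*\A$. There are $e\rk\A$ of them and their average is $\mu(\A)$. They bound the number of sections:
\begin{equation}\label{eq:h0}
h^0(\A(n))\le\sum_jh^0(\cO_{\PP^d}(n+b_j))\le\frac1{d!}\sum_j[n+b_j+d]_+^d.
\end{equation}
Indeed, for a general hyperplane $D$ the sheaf $E|_D$ is torsion free and $h^0(E(n))\le\sum_{m\le n}h^0(E|_D(m))$. So the first inequality follows, for every torsion free $E$ on $\PP^d$, by induction on $d$.

\begin{Lemma}\label{splitting}
The splitting degrees of $\cO_X$ are non-positive. There is a constant $c$ such that the splitting degrees of every torsion free sheaf $\A$ of rank at most $r$ lie in $[\mu_{\min}(\A)-c,\ \mu_{\max}(\A)+c]$.
\end{Lemma}

\begin{proof}
For a general line $L$ the algebra $\pi_*\cO_X|_L$ is locally free and generically \'etale, hence reduced. A summand of positive degree would be nilpotent. So the splitting degrees of $\cO_X$ lie in $[-c_0,0]$, where $c_0=-\deg\pi_*\cO_X$ is determined by $P_0$.

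Upper and lower bounds for splitting degrees pass to extensions, so we may assume that $\A$ is slope semistable. Let $E_j$ be the Harder--Narasimhan filtration of $E=\pi_*\A$, with slopes $m_1>m_2>\cdots$. By (A), the splitting degrees of $E_j/E_{j-1}$ are within $er$ of $m_j$. A proper non-zero step $E_j$ has slope greater than $\mu(\A)$, so it is not a $\pi_*\cO_X$-submodule. Hence the multiplication map $\pi_*\cO_X\otimes E_j\to E/E_j$ is non-zero. Its target is torsion free, so it remains non-zero on a general line. This gives
$$-c_0+m_j-er\le m_{j+1}+er.$$
There are at most $er$ slopes $m_j$, and $\mu(\A)$ is a weighted average of them. So we can take $c=er(c_0+2er+1)$.
\end{proof}

Let $\A_i$ be the slope Harder--Narasimhan filtration of such a sheaf $\A$, and let $r_i$ and $\mu_i$ be the rank and slope of $\A_i/\A_{i-1}$. We write $\mu_\bullet$ for the weighted filtration of $\A_K$ given by this flag and the weights $\mu_i$.

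\begin{Cor}\label{nu-HN}
For any collection of forms $\A^{\otimes a}\to\cO_X$ we have $\nu(\mu_\bullet)\le c$.
\end{Cor}

\begin{proof}
A non-zero map $\A_{i_1}\otimes\dots\otimes\A_{i_a}\to\cO_X$ gives a map $\bigotimes_j\pi_*\A_{i_j}\to\pi_*\cO_X$ which is non-zero on a general line. By Lemma \ref{splitting}, $\sum_j(\mu_{i_j}-c)\le0$.
\end{proof}

\begin{Cor}\label{approximation}
Every singular principal $G$-bundle $(\A,\tau)$ has a $G$-filtration $w$ on its Harder--Narasimhan flag such that
$$|w_i-\mu_i+\mu(\A)|\le\kappa\,(c-\mu(\A))\quad\text{for all }i.$$
\end{Cor}

\begin{proof}
By Lemma \ref{elementary} and Corollary \ref{nu-HN} we can write $\mu_\bullet=\mu(\A)+\sum\alpha_j\gamma^j$ with $\sum\alpha_j\nu(\gamma^j)\le c-\mu(\A)$. Let $w$ be the sum of the terms $\alpha_j\gamma^j$ with $\nu(\gamma^j)=0$. Then $\ov w=0$, and $\nu(w)\le0$ by (\ref{eq:nu}). So $w$ is a $G$-filtration by Lemma \ref{G-filtrations}. The omitted terms have $\nu(\gamma^j)\ge1$, so their coefficients add up to at most $c-\mu(\A)$.
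\end{proof}

\begin{Cor}\label{bounded}
If $(\A,\tau)$ is a semistable singular principal $G$-bundle with Hilbert polynomial $P$, then $\mu_i=O(1)$ for all $i$.
\end{Cor}

\begin{proof}
The slope $\mu(\A)$ is fixed, so the above $G$-filtration has $w_i=\mu_i+O(1)$. By (\ref{eq:M}), the polynomial $M(w)$ has degree at most $d-1$, and its coefficient of $m^{d-1}$ is a negative multiple of $\sum r_i\mu_iw_i$. Thus $\sum r_i\mu_i(\mu_i+O(1))\le0$, which bounds the $\mu_i$.
\end{proof}

\section{Honest singular principal bundles}\label{s:honest}

The following proposition contains the second part of Theorem \ref{main}.

\begin{Prop}\label{honest}
Suppose that $X$ is Gorenstein in codimension $1$ and that $G$ preserves a non-degenerate quadratic form on $V$. Then every singular principal $G$-bundle $(\A,\tau)$ with $\deg\A=0$ is honest.
\end{Prop}

\begin{proof}
Choose a subsheaf $B\simeq\cO_X(-m)^{\oplus r}$ of $\A$. At a point $x$ of codimension $1$ we have an exact sequence
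$$0\to\A_x^\vee\to B_x^\vee\to\Ext^1(\A_x/B_x,\cO_x)\to\Ext^1(\A_x,\cO_x).$$
Over a one-dimensional Gorenstein local ring, $\Ext^1(-,\cO_x)$ vanishes on torsion free modules and preserves the length of modules of finite length (local duality, \cite[Section 3.5]{BH}). So $B^\vee/\A^\vee$ and $\A/B$ have the same length at each such $x$, and therefore the same degree. Since $\deg B^\vee=-\deg B$, we get $\deg\A^\vee=-\deg\A=0$.

The quadratic form gives a non-degenerate $\phi\in(V\otimes V)^G$, and $\tau_\phi$ defines a map $\psi\colon\A\to\A^\vee$. By (\ref{eq:lift}), $\psi$ is invertible at $x\in U_\A$ if and only if $u_x$ is. In particular $\psi$ is injective. Its cokernel is a torsion sheaf of degree $0$, so it is supported in codimension at least $2$. On $U_\A$ this support is the zero locus of $\det\psi$, a section of a line bundle. By Krull's principal ideal theorem it is empty there.
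\end{proof}

\section{Semistable reduction and the moduli space}

\subsection{The parameter space}

We return to the family $f\colon X\to S$. Take $n\gg0$, so that for all $a\ge1$ the sheaf $f_*\cO_X(an)$ is locally free and commutes with base change. Put $N=P(n)$ and $H=k^N$. Let
$$Q\subset\Quot\nolimits_{X/S}(H\otimes\cO_X(-n),P)$$
be the schematic closure of the open subscheme of torsion free quotients. The algebra $R=\Sym^*(H\otimes V)^G$ is generated by $R_1,\dots,R_l$ for some $l$. Let $Z\to S$ be the total space of the vector bundle
$$\bigoplus_{a=1}^lR_a^\vee\otimes f_*\cO_X(an).$$

A $T$-point of $Q\times_SZ$ consists of a quotient $q\colon H\otimes\cO_{X_T}(-n)\to F$ and a section $z$. These define two algebra homomorphisms
$$\Sym^*(F\otimes V)^G\twoheadleftarrow\Sym^*\Bigl(\bigoplus_{a=1}^lR_a\otimes\cO_{X_T}(-an)\Bigr)\to\cO_{X_T}.$$
Let $J\subset\cO_{X_T}$ be the image under the second map of the kernel of the first. After a base change, the second map factors through the first if and only if $J\to\cO_{X_T}$ pulls back to zero. This is a closed condition: locally on $T$, for large $m$, it is the vanishing of finitely many sections of the vector bundle $f_{T*}\cO_{X_T}(m)$ that generate $J(m)$. So we obtain a closed $\GL(H)$-invariant subscheme $Y\subset Q\times_SZ$ which represents the pairs $(q,\tau)$. The projection $Y\to Z$ is projective.

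Let $Z^{ss}\subset Z$ be the open set on which some homogeneous $\SL(H)$-invariant of positive degree is non-zero. Its formation commutes with base change. Let $Y^{ss}\subset Y$ be its preimage.

Consider a point $(q,\tau)$ of $Y$ over $s\in S$, and put $K=k(X_s)$. A generic trivialization of $\cO_{X_s}(1)$ gives a map $H\to F_K$ whose image spans $F_K$ over $K$. Through it we regard the $\tau_\phi$ as forms on $H$.

\begin{Lemma}\label{HM}
The point $(q,\tau)$ lies in $Y^{ss}$ if and only if $\ov v\le\nu(v)$ for all weighted filtrations $v$ of $H$. If the forms $\tau_\phi$ descend to a quotient $\A$ of $F$ and $H\to\A_K$ is injective, this is equivalent to
\begin{equation}\label{eq:HM}
\ov{w|_H}\le\nu(w)\quad\text{for all weighted filtrations $w$ of }\A_K.
\end{equation}
\end{Lemma}

\begin{proof}
By (E), the point $z$ is unstable if and only if $H$ has a basis with integral weights $v$ of mean $0$ such that $z$ kills all weight vectors of non-negative weight in $R_1,\dots,R_l$. By (\ref{eq:nu}) this means that $\nu(v)<0$. Shifting and rescaling the weights gives the first assertion.

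Since $\nu(w|_H)\le\nu(w)$, this condition implies (\ref{eq:HM}). Conversely, given $v$, define $w$ by taking the $K$-spans of its steps and keeping the weights. Then $w|_H\ge v$, and $\nu(w)\le\nu(v)$ by multilinearity. So (\ref{eq:HM}) gives $\ov v\le\nu(v)$.
\end{proof}

\subsection{Semistable points}

We call a point $(q,\tau)$ of $Y$ \emph{$C$-bounded} if $(F,\tau)$ is a singular principal $G$-bundle, $\mu_{\max}(F)\le C$, and $H\to H^0(F(n))$ is bijective.

\begin{Prop}\label{reduction}
There is a constant $C$ such that for $n\gg0$ every point of $Y^{ss}$ is $C$-bounded.
\end{Prop}

\begin{proof}
Let $\A$ be the torsion free quotient of $F$ whose generic fibre is $F_K$ modulo the radical. The forms $\tau_\phi$ descend to $\A$. The filtration $v$ of $H$ with weight $1$ on $\ker(H\to\A_K)$ and weight $0$ elsewhere has $\nu(v)\le0$. By Lemma \ref{HM} this kernel is zero, and (\ref{eq:HM}) holds.

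\medskip
\emph{Step 1: $\A$ has rank $r$.}
Let $\A_i$, $r_i$, $\mu_i$ ($i\ge1$) be the Harder--Narasimhan data of $\A$. Put $H_i=H\cap H^0(\A_i(n))$ and define $t_i\ge0$ by
$$\frac{\dim H_i/H_{i-1}}N=\frac{r_i}r\,t_i^d.$$
To account for the radical, put $r_0=r-\rk\A$ and $t_0=0$. Then
\begin{equation}\label{eq:sum}
\sum_{i\ge0}r_it_i^d=r=\sum_{i\ge0}r_i,
\end{equation}
and in particular $t_i\le r$. The space $H_i/H_{i-1}$ embeds into $H^0((\A_i/\A_{i-1})(n))$. By (\ref{eq:h0}) and Lemma \ref{splitting}, its dimension is at most $er_i[n+\mu_i+c+d]_+^d/d!$. As $N=er(n+O(1))^d/d!$, taking $d$-th roots gives
\begin{equation}\label{eq:root}
n(t_i-1)\le\mu_i+O(1)\quad\text{whenever }t_i>0.
\end{equation}
By (\ref{eq:HM}) and Corollary \ref{nu-HN} we have $\sum_{i\ge1}r_it_i^d\mu_i\le rc$. So multiplying (\ref{eq:root}) by $r_it_i^d$ and summing, we get
$$\sum_{i\ge0}r_it_i^d(t_i-1)\le O(1/n).$$
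For every $t\ge0$,
$$d\,t^d(t-1)-(t^d-1)=(t-1)^2(1+2t+\dots+d\,t^{d-1})\ge(t-1)^2.$$
Together with (\ref{eq:sum}) this yields
\begin{equation}\label{eq:variance}
\sum_{i\ge0}r_i(t_i-1)^2=O(1/n).
\end{equation}
For $n\gg0$ the sum is less than $1$. Hence $r_0=0$, and $t_i>0$ for all $i\ge1$. So the radical is zero and $\A=F/{\rm torsion}$. The homomorphism $\tau$ descends to $\A$, and by (\ref{eq:radical}) the pair $(\A,\tau)$ is a singular principal $G$-bundle.

\medskip
\emph{Step 2: the slopes $\mu_i$ are bounded independently of $n$.}
Put $y_i=n(t_i^d-1)/d$, so that $\sum r_iy_i=0$. By (\ref{eq:variance}) we have $y_i=n(t_i-1)+O(1)$. Thus (\ref{eq:root}) bounds each $\mu_i-y_i$ from below. On the other hand, by Lemma \ref{G-filtrations} and Corollary \ref{nu-HN},
$$\sum r_i(\mu_i-y_i)=r\mu(\A)\le r\,\nu(\mu_\bullet)\le rc.$$
It follows that $y_i=\mu_i+O(1)$ and $\mu(\A)=O(1)$. Corollary \ref{approximation} now gives a $G$-filtration with weights $w_i=\mu_i+O(1)$. It satisfies $\sum r_iw_i=0$ and, by (\ref{eq:HM}), $\sum r_it_i^dw_i\le0$. Therefore
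$$0\ge\sum r_iy_iw_i=\sum r_i(\mu_i+O(1))(\mu_i+O(1)),$$
and so $\mu_i=O(1)$.

\medskip
\emph{Step 3: $F=\A$ and $H=H^0(\A(n))$.}
By the definition of $Q$, the sheaf $F$ is a flat limit, along a smooth curve, of torsion free sheaves on fibres of $f$. Near $s$, embed $X$ into a projective space over $S$. The centre of a finite linear projection $\pi$ of $X_s$ also misses the nearby fibres, so we can push this family forward to $\PP^d$. By (D), $\pi_*\A$ embeds into a torsion free sheaf $E$ with Hilbert polynomial $P$.

The two sheaves have the same rank, so Step 2 and Lemma \ref{splitting} bound the splitting degrees of $E$ from below. Their sum is fixed, so they are also bounded from above, and hence so is $\mu_{\max}(E)$. By (B), $E$ lies in a bounded family that does not depend on $n$. Thus for $n\gg0$ the sheaf $E(n)$ is globally generated and $h^0(E(n))=N$. The inclusions
$$H\subset H^0(\A(n))\subset H^0(E(n))$$
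are then equalities, and $\pi_*\A=E$. Hence $P(\A)=P$ and $F=\A$.
\end{proof}

\begin{Prop}\label{comparison}
Fix $C$. For $n\gg0$, a $C$-bounded point $(q,\tau)$ lies in $Y^{ss}$ if and only if $(F,\tau)$ is semistable.
\end{Prop}

\begin{proof}
For a subsheaf $B\subset F$ and a weighted filtration $w$ with subsheaves $F_i$, put
$$\Delta_n(B)=P(n)\rk B-r\,h^0(B(n)),\qquad M_n(w)=\sum_{i<p}(w_i-w_{i+1})\Delta_n(F_i).$$
As in (\ref{eq:M}), we have $M_n(w)=rN(\ov w-\ov{w|_H})$. By Lemmas \ref{elementary} and \ref{HM}, the point lies in $Y^{ss}$ if and only if
\begin{equation}\label{eq:test}
M_n(\gamma)+rN\nu(\gamma)\ge0\quad\text{for all elementary }\gamma.
\end{equation}
By Lemmas \ref{G-filtrations} and \ref{elementary}, $(F,\tau)$ is semistable if and only if $M(\gamma)\ge0$ for all elementary $\gamma$ with $\nu(\gamma)=0$. We write elementary filtrations without redundant steps, so the gaps $\gamma_i-\gamma_{i+1}$ are positive integers with sum at most $2\kappa$.

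The splitting degrees of a non-zero $B\subset F$ are at most $C+c$, and the smallest is at most $\mu(B)\le C$. So (\ref{eq:h0}) gives
$$d!\,h^0(B(n))\le(e\rk B-1)(n+C+c+d)^d+[n+\mu(B)+d]_+^d.$$
Hence there is a constant $C'>0$ such that, for every fixed $\beta>0$ and $n\gg0$,
$$\Delta_n(B)\ge
\begin{cases}
-C'n^{d-1}&\text{for all }B,\\
\bigl(\beta/(d-1)!-C'\bigr)n^{d-1}&\text{if }\mu(B)<-\beta.
\end{cases}$$
The first bound gives $M_n(\gamma)\ge-2\kappa C'n^{d-1}>-rN$. Thus (\ref{eq:test}) holds automatically when $\nu(\gamma)\ge1$.

It remains to show that $M_n(\gamma)$ has the same sign as $M(\gamma)$. Fix $\beta>2\kappa C'(d-1)!$. If some step of $\gamma$ has slope less than $-\beta$, then $M_n(\gamma)>0$ for all $n\gg0$, and letting $n\to\infty$ shows that $M(\gamma)>0$ as well. Otherwise, by (B) and (C), the direct images of the steps lie in a bounded family on $\PP^d$. Then only finitely many polynomials $M(\gamma)$ occur, and for $n\gg0$ the number $M_n(\gamma)=M(\gamma)(n)$ has the sign of $M(\gamma)$.
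\end{proof}

\subsection{Proof of Theorem \ref{main}}

Choose $C$ large enough for both Corollary \ref{bounded} and Proposition \ref{reduction}, and then take $n\gg0$. By Lemma \ref{splitting} and (B), if $\A$ is torsion free with Hilbert polynomial $P$ and $\mu_{\max}(\A)\le C$, then $\A(n)$ is globally generated and has no higher cohomology. So for every semistable family over $T$, the sheaf $f_{T*}\A(n)$ is locally free of rank $N$, commutes with base change and generates $\A(n)$.

By Propositions \ref{reduction} and \ref{comparison}, $Y^{ss}$ represents the semistable families equipped with an isomorphism $H\otimes\cO_T\simeq f_{T*}\A(n)$. Such isomorphisms exist locally on $T$, and any two differ by a point of $\GL(H)$. Hence natural transformations from the moduli functor to a scheme are the same as $\GL(H)$-invariant morphisms from $Y^{ss}$ to that scheme, also after any base change. It therefore suffices to construct a projective universal categorical quotient of $Y^{ss}$.

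Write $Z=\Spec_S\mathcal{B}$. The centre of $\GL(H)$ grades $\mathcal{B}$ non-negatively, with $\mathcal{B}_0=\cO_S$. So
$$Z^{ss}\to\ov Z:=\Proj_S\mathcal{B}^{\SL(H)}$$
is a good quotient by $\GL(H)$, and $\ov Z$ is projective over $S$.

The morphism $Y^{ss}\to Z^{ss}$ is proper, being a base change of $Y\to Z$. It is also injective. Indeed, the image $z$ of a point $(q,\tau)$ determines all the forms $\tau_\phi$ on $H\otimes K$. By (\ref{eq:radical}), their radical is the kernel of $H\otimes K\to F_K$. This kernel determines the torsion free quotient $q$, and $q$ and $z$ determine $\tau$.

Thus $Y^{ss}\to Z^{ss}$ is finite, and the composition $g\colon Y^{ss}\to\ov Z$ is affine. The scheme
$$M^\rho_{X/S,P}=\Spec_{\ov Z}\,(g_*\cO_{Y^{ss}})^{\GL(H)}$$
is a good quotient of $Y^{ss}$, and it is universal because the characteristic is zero. The invariants of a finite module are finite over the ring of invariants, so this scheme is finite over $\ov Z$. Hence it is projective over $S$, which proves the first part. The second part follows from Proposition \ref{honest}.\qed

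\end{document}
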